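\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[A short proof of a random Sobolev inequality]{A short proof of the random Sobolev inequality for the harmonic oscillator, with an application to Hermite bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-sided $L^\infty$ estimate of Poiret, Robert and Thomann for random combinations of Hermite functions on $\R^d$, $d\geq2$. The lower bound comes from a dimension count and needs no estimate of the spectral function. The upper bound comes from the Mehler formula, and the spectral estimate that it requires is proved by a maximum principle. The argument applies to windows as small as one eigenvalue. As an application, we obtain the exact order of the $L^\infty$ norms in almost every Hermite basis.
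\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
A random combination of eigenfunctions is usually much smaller in $L^\infty$ than the Sobolev embedding allows. This was made quantitative by Shiffman--Zelditch \cite{SZ} for polynomials of high degree, and by Burq--Lebeau \cite{BL} for the Laplacian on a compact manifold. Poiret, Robert and Thomann \cite{PRT} treated the harmonic oscillator
\[
H=-\Delta+|x|^2\quad\text{on } L^2(\R^d),\qquad d\geq 2,
\]
and found the exact order of the norm
\[
\|u\|_{\W^{d/2,\infty}}=\|H^{d/4}u\|_{L^\infty(\R^d)}
\]
for a random function $u$ with spectrum in a given window. Their method was extended to polynomial potentials in \cite{RT}. Our purpose is to give an elementary proof of their theorem. Apart from the description of the spectrum, the only fact about $H$ that we quote is the Mehler formula.

The eigenvalues of $H$ are the numbers $2k+d$, $k\geq0$, with multiplicities $m_k=\binom{k+d-1}{d-1}$. Fix any orthonormal basis $(\phi_j)_{j\geq1}$ of $L^2(\R^d)$ with $H\phi_j=\lambda_j\phi_j$, and fix $0<\alpha\leq\beta$. For $h\in\,]0,1]$, a \emph{window} is a set $I_h$ such that
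\begin{equation}\label{window}
I_h\subset[\alpha/h,\beta/h]\quad\text{and}\quad I_h\text{ contains an eigenvalue of }H.
\end{equation}
Put $\Lambda_h=\{j:\lambda_j\in I_h\}$ and $N=\#\Lambda_h$. Let $\mathcal E_h$ be the span of the $\phi_j$, $j\in\Lambda_h$, and let $\mathbf S_h$ be its unit sphere for the $L^2$ norm.

Let $(\gamma_j)_{j\in\Lambda_h}$ be complex numbers, not all zero, which satisfy the squeezing condition of \cite{PRT}: for fixed $K_0,K_1>0$,
\begin{equation}\label{squeeze}
\frac{K_1}{N}\sum_{i\in\Lambda_h}|\gamma_i|^2\leq|\gamma_j|^2\leq\frac{K_0}{N}\sum_{i\in\Lambda_h}|\gamma_i|^2,\qquad j\in\Lambda_h .
\end{equation}
Given independent standard complex Gaussians $X_j$, we set
\[
v=\sum_{j\in\Lambda_h}\gamma_jX_j\phi_j ,
\]
and we call $\mathbf P_{\gamma,h}$ the law of $v/\|v\|_{L^2}$. When the $\gamma_j$ are all equal, this is the uniform probability on $\mathbf S_h$, by unitary invariance.

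\subsection{Main results}

\subsubsection{\bf Estimates in a spectral window}

\begin{theo}\label{main}
Let $d\geq2$ and $A>0$. There are $0<C_0<C_1$ and $h_0>0$, depending only on $d,\alpha,\beta,K_0,K_1,A$, such that under \eqref{window} and \eqref{squeeze}, for all $h\in\,]0,h_0]$,
\[
\mathbf P_{\gamma,h}\Big[u\in\mathbf S_h:\ C_0|\log h|^{1/2}\leq\|u\|_{\W^{d/2,\infty}}\leq C_1|\log h|^{1/2}\Big]\geq1-h^A .
\]
\end{theo}

This contains \cite[Theorem 1.1]{PRT}. The windows there are $I_h=[a_h/h,b_h/h[$ with $a_h\to a>0$, $b_h\to b\geq a$ and $b_h-a_h\geq Dh^\delta$. The two-sided estimate is stated for $\delta<2/3$ and some $A>0$, and the upper bound also for $\delta\geq1$ and $D$ large. For small $h$, such a window satisfies \eqref{window} with $\alpha=a/2$ and $\beta=2b$ as soon as $\mathbf S_h$ is not empty, whatever the value of $\delta$.

The lower bound in \cite{PRT} follows the scheme of \cite{BL}. It uses two-sided moment estimates for $L^r$ norms with $r\approx|\log h|$, concentration of measure for $\mathbf P_{\gamma,h}$, and a comparison of moments with medians. It also needs a lower bound for the spectral function, obtained from an expansion of Weyl symbols which imposes $\delta<2/3$. We replace all these steps by Lemma~\ref{small}, which selects $N/2$ points one after the other, each carrying a new independent Gaussian. The idea of this selection is that of the Dvoretzky--Rogers lemma \cite{DR}, a classical source of factors $\sqrt{\log N}$ in Banach space theory \cite{FLM}. Related lower bounds, for orthonormal systems bounded in $L^3$, are due to Kashin--Tzafriri \cite{KT}.

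The upper bound depends on the estimate
\begin{equation}\label{TK}
\rho_k(x):=\sum_{j:\,\lambda_j=2k+d}|\phi_j(x)|^2\leq C(k+1)^{d/2-1},\qquad x\in\R^d,
\end{equation}
of Thangavelu \cite[Lemma 3.2.2]{Th} and Karadzhov \cite{Ka}; see also \cite{KoT} and \cite[Proposition 4.1]{Im}. It is quoted in \cite{PRT} and in the later proofs of upper bounds in \cite{IRT,IL}, where it is combined with a gradient estimate and with the decay of Hermite functions at infinity. We prove \eqref{TK} directly, without asymptotics of special functions or oscillatory integrals. We then use an exponential moment in the manner of Salem--Zygmund \cite{SaZ}, and the heat kernel takes the place of both the gradient and the decay estimates.

\subsubsection{\bf An application to Hermite bases}
Choose an orthonormal basis in each eigenspace of $H$, independently and according to the Haar measure of the unitary group. Together they form a random orthonormal basis $(\psi_n)_{n\geq1}$ of $L^2(\R^d)$, with $H\psi_n=\lambda_n\psi_n$.

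\begin{theo}\label{basis}
Let $d\geq2$. There are $0<C_0<C_1$, depending only on $d$, such that almost surely, for all but finitely many $n$,
\[
C_0\,\lambda_n^{-d/4}(\log\lambda_n)^{1/2}\leq\|\psi_n\|_{L^\infty}\leq C_1\,\lambda_n^{-d/4}(\log\lambda_n)^{1/2}.
\]
\end{theo}

After the constant is enlarged to include the remaining indices, the upper bound gives \cite[Theorem 1.3]{PRT}. The lower bound shows that the logarithm is present in almost every basis; it does not exclude a special basis without it. A lower bound of this order for the expected supremum on one eigenspace also follows, by Sudakov's inequality, from the off-diagonal asymptotics of the spectral function proved by Imekraz--Latocca \cite{IL}.

\subsection{Notations and plan of the paper}
The letter $C$ stands for constants which depend only on $d$. A standard complex Gaussian $X$ has density $\pi^{-1}\e^{-|z|^2}$, so that $\P[|X|>t]=\e^{-t^2}$ and $\E|X|^{2n}=n!$.

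Section~\ref{S2} contains two lemmas on Gaussian vectors, and Section~\ref{S3} the proof of \eqref{TK}. Theorems~\ref{main} and~\ref{basis} are proved in Sections~\ref{S4} and~\ref{S5}.

\section{Two general Gaussian estimates}\label{S2}

\begin{lemm}\label{small}
Let $B\subset\R^d$ be a closed ball, let $\Phi=(\Phi_1,\dots,\Phi_N):B\to\C^N$ be continuous, and let $\eta>0$. Assume that
\begin{equation}\label{mass}
\frac1{|B|}\int_B|\langle\Phi(x),z\rangle|^2\dd x\geq\frac{2\eta^2}{N}\qquad\text{for every unit vector }z\in\C^N .
\end{equation}
Then $w=\sum_jX_j\Phi_j$ satisfies, for all $t>0$,
\[
\P\Big[\sup_B|w|\leq t\Big]\leq\exp\Big(-\frac N2\,\e^{-t^2/\eta^2}\Big).
\]
\end{lemm}

\begin{proof}
Let $V\subset\C^N$ be a subspace of dimension at most $N/2$. Summing \eqref{mass} over an orthonormal basis of $V^\perp$, we see that the mean of $\operatorname{dist}(\Phi(x),V)^2$ over $B$ is at least $\eta^2$. We can therefore choose successively $x_1,\dots,x_m\in B$, with $m=\lceil N/2\rceil$, so that each $\Phi(x_i)$ is at distance $\eta_i\geq\eta$ from the span of the preceding ones.

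The Gram--Schmidt process gives orthonormal vectors $z^1,\dots,z^m$ with $\Phi(x_i)=\eta_iz^i+\sum_{\ell<i}c_{i\ell}z^\ell$. The variables $Y_i=\sum_jX_jz^i_j$ are independent standard complex Gaussians, and
\[
w(x_i)=\eta_iY_i+\sum_{\ell<i}c_{i\ell}Y_\ell .
\]
Given $Y_1,\dots,Y_{i-1}$, the condition $|w(x_i)|\leq t$ confines $Y_i$ to a disc of radius $t/\eta$. The density of $Y_i$ is radially decreasing, so the most likely such disc is the one centred at $0$, which has probability $1-\e^{-t^2/\eta^2}$. Hence the $m$ conditions hold together with probability at most $(1-\e^{-t^2/\eta^2})^m\leq\exp(-m\e^{-t^2/\eta^2})$.
\end{proof}

The second lemma is the usual Chernoff bound.

\begin{lemm}\label{norm}
Let $0\leq q_j\leq K_0/N$ with $\sum_{j=1}^Nq_j=1$, and let $S=\sum_jq_j|X_j|^2$. Then $\P[\,|S-1|\geq1/2\,]\leq2\e^{-N/(16K_0)}$.
\end{lemm}

\begin{proof}
Let $\mu=\pm N/(4K_0)$. Since $\e^{-z}/(1-z)\leq\e^{z^2}$ on $[-\frac12,\frac12]$,
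\[
\E\,\e^{\mu(S-1)}=\prod_j\frac{\e^{-\mu q_j}}{1-\mu q_j}\leq\e^{\mu^2K_0/N}=\e^{|\mu|/4}.
\]
By Markov's inequality, each of the two tails is at most $\e^{-|\mu|/4}$.
\end{proof}

\section{A spectral estimate for the harmonic oscillator}\label{S3}

\subsection{The Mehler formula}
For $t>0$, the kernel of $\e^{-tH}$ is (see \cite{Th})
\[
\mathcal K_t(x,y)=(2\pi\sinh2t)^{-d/2}\exp\Big(-\frac{\tanh t}4|x+y|^2-\frac{|x-y|^2}{4\tanh t}\Big).
\]
We use it in two ways. First, $\sinh2t\geq2t$ and $\tanh t\leq t$ give
\begin{equation}\label{dom}
0\leq\mathcal K_t(x,y)\leq(4\pi t)^{-d/2}\e^{-|x-y|^2/(4t)}.
\end{equation}
Second, taking $y=x$ and $r=\e^{-2t}$ gives
\begin{equation}\label{gen}
\sum_{k\geq0}\rho_k(x)r^k=\pi^{-d/2}(1-r^2)^{1-d/2}F(r,|x|^2),
\end{equation}
where
\[
F(r,s)=\frac{\e^{-\tau s}}{1-r^2}=:\sum_{k\geq0}f_k(s)r^k,\qquad\tau=\frac{1-r}{1+r}.
\]
Each $f_k$ is a polynomial times $\e^{-s}$. When $d=2$ we have $f_k(|x|^2)=\pi\rho_k(x)$, so $f_k$ is non-negative on $[0,\infty[$ and not identically zero.

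\subsection{A maximum principle for the spectral function}
The next proof uses a monotone auxiliary function, in the spirit of Sonin's method \cite[Chapter VII]{Sz}. Equation \eqref{ode} is a form of Laguerre's equation; see \cite{BM} for similar equations for the densities of trapped fermions.

\begin{lemm}\label{plane}
For all $k\geq0$ and $s\geq0$ we have $f_k(s)\leq1$.
\end{lemm}

\begin{proof}
Write $f=f_k$, $\lambda=2k+2$, $p(s)=\lambda-s$ and $y(s)=sf'(s)$.

\emph{A differential equation.} Let $J=\partial_sF=-(1+r)^{-2}\e^{-\tau s}$. Since $2r\partial_r\tau=\tau^2-1$,
\[
(2r\partial_r+2)J=(2\tau+s-s\tau^2)J=sJ-\partial_s^2(sJ).
\]
The coefficient of $r^k$ in this identity gives
\begin{equation}\label{ode}
y''+pf'=0 .
\end{equation}
From $F(r,0)$ and $J(r,0)$ we read $f(0)=\frac12(1+(-1)^k)$ and $y'(0)=f'(0)=-(-1)^k(k+1)$. Hence
\begin{equation}\label{init}
f(0)+y'(0)/\lambda=1/2 .
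\end{equation}

\emph{A differential inequality.} If $H\phi=\lambda\phi$ on $\R^2$, then
\[
\Delta|\phi|^2+2(\lambda-|x|^2)|\phi|^2=2|\nabla\phi|^2\geq0 .
\]
Sum this over an orthonormal basis of the eigenspace. As $\Delta[f(|x|^2)]=4y'(|x|^2)$ on $\R^2$, we obtain
\begin{equation}\label{ineq}
2y'+pf\geq0\quad\text{on }[0,\infty[ .
\end{equation}

\emph{The maximum.} Let $M=f(s_0)>0$ be the maximum of $f$ on $[0,\infty[$. Then $y(s_0)=0$, and we claim that $s_0<\lambda$. We may assume $s_0>0$, and then $y'(s_0)=s_0f''(s_0)\leq0$. By \eqref{ode}, $y$ is a non-zero solution of $y''+(p/s)y=0$ on $]0,\infty[$, so its zeros there are simple. Thus $y'(s_0)<0$, and \eqref{ineq} gives $p(s_0)>0$, as claimed.

On $[0,\lambda[$ consider
\[
R=\Big(f+\frac{y'}p-\frac y{p^2}\Big)-\frac{2s}{p^3}\,(M-f).
\]
By \eqref{ode}, the first bracket has derivative $-2y/p^3=-2sf'/p^3$. Therefore
\[
R'=-\Big(\frac{2s}{p^3}\Big)'(M-f)\leq0 .
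\]
Using \eqref{ineq} at $s_0$ and \eqref{init} at $0$, we conclude that
\[
\frac M2\leq M+\frac{y'(s_0)}{p(s_0)}=R(s_0)\leq R(0)=\frac12.\qedhere
\]
\end{proof}

We pass to higher dimensions by comparing generating functions, a standard device which is also used in \cite{IL}.

\begin{prop}\label{spec}
Let $d\geq2$. Then \eqref{TK} holds, and for every window
\begin{equation}\label{sum}
\sum_{j\in\Lambda_h}\lambda_j^{d/2}|\phi_j(x)|^2\leq CN,\qquad x\in\R^d .
\end{equation}
\end{prop}

\begin{proof}
Write $(1-z)^{1-d/2}=\sum_{i\geq0}c_iz^i$. The $c_i$ are non-negative because $d\geq2$, and their partial sums are the coefficients of $(1-z)^{-d/2}$. With $n=\lfloor k/2\rfloor$, \eqref{gen} and Lemma~\ref{plane} give
\[
\pi^{d/2}\rho_k(x)=\sum_{i=0}^nc_if_{k-2i}(|x|^2)\leq\sum_{i=0}^nc_i=\binom{n+d/2-1}{n}\leq C(k+1)^{d/2-1}.
\]
This is \eqref{TK}. It implies $(2k+d)^{d/2}\rho_k\leq C(k+1)^{d-1}\leq Cm_k$, and we sum over the $k$ such that $2k+d\in I_h$.
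\end{proof}

\section{Probabilistic Sobolev estimates}\label{S4}

Multiplying $\gamma$ by a positive constant does not change $\mathbf P_{\gamma,h}$. We may thus assume that $\sum_{j\in\Lambda_h}|\gamma_j|^2=1$, so that $K_1/N\leq|\gamma_j|^2\leq K_0/N$. We first estimate the Gaussian function
\[
w=H^{d/4}v=\sum_{j\in\Lambda_h}X_j\Phi_j,\qquad\Phi_j=\gamma_j\lambda_j^{d/4}\phi_j .
\]

\subsection{Upper bound}

\begin{prop}\label{upper}
There is $\kappa=\kappa(d,\beta,K_0)>0$ such that, for all $t>0$,
\[
\P\big[\,\|w\|_{L^\infty}\geq t\,\big]\leq2h^{-d}\e^{-t^2/(2\kappa)} .
\]
\end{prop}

\begin{proof}
Write $w=\e^{-hH}\tilde w$, where $\tilde w=\sum_j\e^{h\lambda_j}X_j\Phi_j$. For $t=h$, the right side of \eqref{dom} is a probability density in $y$ which is bounded by $h^{-d/2}$. By Jensen's inequality,
\[
\|w\|_{L^\infty}^{2n}\leq h^{-d/2}\int_{\R^d}|\tilde w(y)|^{2n}\dd y,\qquad n\geq1 .
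\]
The variable $\tilde w(y)$ is a complex Gaussian of variance $\sigma^2(y)\leq\e^{2\beta}\sum_j|\Phi_j(y)|^2$. For a suitable $\kappa$, we have $\sigma^2\leq\kappa$ by \eqref{sum}, and $\int\sigma^2\leq\kappa h^{-d/2}$ because $\lambda_j\leq\beta/h$. It follows that
\[
\E\|w\|_{L^\infty}^{2n}\leq h^{-d/2}\,n!\int_{\R^d}\sigma^{2n}(y)\dd y\leq h^{-d}\,n!\,\kappa^n .
\]
Summing the exponential series gives $\E\exp\big(\|w\|_{L^\infty}^2/(2\kappa)\big)\leq2h^{-d}$, and we apply Markov's inequality.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
There is $\eta=\eta(d,\alpha,\beta,K_1)>0$ such that, for all $t>0$,
\[
\P\big[\,\|w\|_{L^\infty}\leq t\,\big]\leq\exp\Big(-\frac N2\,\e^{-t^2/\eta^2}\Big).
\]
\end{prop}

\begin{proof}
Every $g\in\mathcal E_h$ satisfies
\[
\int_{\R^d}|x|^2|g(x)|^2\dd x\leq\langle Hg,g\rangle\leq\frac\beta h\|g\|_{L^2}^2 .
\]
Hence the ball $B=\{|x|^2\leq2\beta/h\}$ carries at least half of $\int|g|^2$. For a unit vector $z\in\C^N$, take $g=\sum_j\overline{z_j}\,\Phi_j$. This gives
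\[
\int_B|\langle\Phi(x),z\rangle|^2\dd x\geq\frac12\sum_{j\in\Lambda_h}|z_j|^2|\gamma_j|^2\lambda_j^{d/2}\geq\frac{K_1}{2N}\Big(\frac\alpha h\Big)^{d/2}.
\]
Since $|B|=C(\beta/h)^{d/2}$, condition \eqref{mass} holds with $\eta$ independent of $h$, and Lemma~\ref{small} applies.
\end{proof}

\subsection{Return to the sphere}

\begin{proof}[Proof of Theorem \ref{main}]
The window contains an eigenvalue $2k+d$. As $d\geq2$,
\[
N\geq m_k\geq k+1\geq\frac{2k+d}{d}\geq\frac{\alpha}{dh}.
\]
Define $t_0,t_1>0$ by $t_0^2=\frac12\eta^2|\log h|$ and $t_1^2=2\kappa(A+d+1)|\log h|$. By Propositions~\ref{upper} and~\ref{lower}, and by Lemma~\ref{norm} with $q_j=|\gamma_j|^2$, we have
\[
t_0\leq\|w\|_{L^\infty}\leq t_1\qquad\text{and}\qquad\tfrac12\leq\|v\|_{L^2}\leq2
\]
outside an event of probability at most
\[
2h^{A+1}+\e^{-N\sqrt h/2}+2\e^{-N/(16K_0)} .
\]
Since $N\geq\alpha/(dh)$, this is at most $h^A$ for small $h$. Outside this event, $u=v/\|v\|_{L^2}$ satisfies
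\[
\frac{t_0}2\leq\|u\|_{\W^{d/2,\infty}}=\frac{\|w\|_{L^\infty}}{\|v\|_{L^2}}\leq2t_1.\qedhere
\]
\end{proof}

\begin{rema}
As in \cite{PRT}, the upper bound needs neither the constant $K_1$ nor Gaussian variables. Suppose that the $X_j$ are independent, that $\E|X_j|^2=1$, and that the Khinchin inequality $\E|\sum c_jX_j|^{2n}\leq n!\,L^n(\sum|c_j|^2)^n$ holds for all $n\geq1$, as it does for copies of a centred subgaussian variable. Then Proposition~\ref{upper} holds with $L\kappa$ in place of $\kappa$, with the same proof. Only the lower tail in Lemma~\ref{norm} is needed. For it, the inequality $\e^{-z}\leq1-z+z^2/2$ on $[0,\infty[$ gives $\E\,\e^{-\mu(S-1)}\leq\e^{\mu^2L^2K_0/N}$ for $\mu>0$, whence $\P[S\leq1/2]\leq\e^{-N/(16L^2K_0)}$.
\end{rema}

\section{Application to Hermite bases}\label{S5}

\begin{proof}[Proof of Theorem \ref{basis}]
Apply Theorem~\ref{main} with $h=(2k+d)^{-1}$, $I_h=\{2k+d\}$, equal coefficients $\gamma_j$, $\alpha=\beta=K_0=K_1=1$ and $A=d+1$. On this eigenspace, $\|u\|_{\W^{d/2,\infty}}=(2k+d)^{d/4}\|u\|_{L^\infty}$. It contains $m_k\leq(k+1)^{d-1}\leq h^{1-d}$ vectors of the random basis, and each of them is uniformly distributed on $\mathbf S_h$. For large $k$, the probability that one of them violates the stated bounds is therefore at most $h^{1-d}h^{d+1}=(2k+d)^{-2}$. This is summable in $k$, and the Borel--Cantelli lemma ends the proof.
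\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M.~Brack and M.~V.~N.~Murthy, \emph{Harmonically trapped fermion gases: exact and asymptotic results in arbitrary dimensions}, arXiv:cond-mat/0211156.

\bibitem{BL} N.~Burq and G.~Lebeau, \emph{Injections de Sobolev probabilistes et applications}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 917--962.

\bibitem{DR} A.~Dvoretzky and C.~A.~Rogers, \emph{Absolute and unconditional convergence in normed linear spaces}, Proc. Nat. Acad. Sci. U.S.A. 36 (1950), 192--197.

\bibitem{FLM} T.~Figiel, J.~Lindenstrauss and V.~D.~Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

\bibitem{Im} R.~Imekraz, \emph{Concentration et randomisation universelle de sous-espaces propres}, Anal. PDE 11 (2018), 263--350.

\bibitem{IL} R.~Imekraz and M.~Latocca, \emph{Almost sure uniform convergence of random Hermite series}, arXiv:2506.03858.

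\bibitem{IRT} R.~Imekraz, D.~Robert and L.~Thomann, \emph{On random Hermite series}, Trans. Amer. Math. Soc. 368 (2016), 2763--2792.

\bibitem{Ka} G.~E.~Karadzhov, \emph{Riesz summability of multiple Hermite series in $L^p$ spaces}, Math. Z. 219 (1995), 107--118.

\bibitem{KT} B.~Kashin and L.~Tzafriri, \emph{Lower estimates for the supremum of some random processes}, East J. Approx. 1 (1995), 125--139.

\bibitem{KoT} H.~Koch and D.~Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. 128 (2005), 369--392.

\bibitem{PRT} A.~Poiret, D.~Robert and L.~Thomann, \emph{Random weighted Sobolev inequalities on $\R^d$ and application to Hermite functions}, Ann. Henri Poincar\'e 16 (2015), 651--689; arXiv:1307.4976.

\bibitem{RT} D.~Robert and L.~Thomann, \emph{Random weighted Sobolev inequalities and application to quantum ergodicity}, Comm. Math. Phys. 335 (2015), 1181--1209.

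\bibitem{SaZ} R.~Salem and A.~Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.

\bibitem{SZ} B.~Shiffman and S.~Zelditch, \emph{Random polynomials of high degree and Levy concentration of measure}, Asian J. Math. 7 (2003), 627--646.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

\bibitem{Th} S.~Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Mathematical Notes 42, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
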